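\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm,natbib}
\title{A Short Proof of the Oracle Inequality for Convex Banding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\def\real{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\S{\mathbf S}
\def\hatP{\hat\Sigma}
\def\true{\Sigma^*}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Frobenius norm oracle inequality of Bien,
Bunea and Xiao for the convex banding estimator of a covariance matrix. We
fix a band and perturb the estimator twice: toward the sample covariance
matrix inside the band, and toward zero outside it. Neither move can lower
the objective, and the two resulting inequalities bound the error on the two
regions separately. No dual problem, subgradient or auxiliary norm is
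needed. The bound in expectation follows from the same two inequalities and
an exponential moment of a single entry. The conclusions are slightly
stronger than the original ones: the constant 16 becomes 13, and the bound
in expectation has leading constant one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When many variables are measured in a natural order, covariances between
distant variables are often small, and a good estimator should take advantage
of this without being told how small they are. Let
$\mathbf X_1,\ldots,\mathbf X_n\in\real^p$, $p\ge2$, be independent copies of
a centered vector $\mathbf X$ with covariance matrix $\true$, and let
$\S=n^{-1}\sum_{i=1}^n(\mathbf X_i-\bar{\mathbf X})
(\mathbf X_i-\bar{\mathbf X})^T$.
\citet{BL08} estimate $\true$ by keeping only a band of $\S$, and
\citet{CZZ10} obtain minimax rates by tapering $\S$. In both cases the best
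bandwidth depends on the unknown decay of $\true$. \citet{CY12} adapt to this
decay by block thresholding.

\citet{BBX16}, hereafter BBX, adapt by means of a convex penalty. Their
central result (Theorem 6; we use the numbering of the 2014 arXiv version) is
an oracle inequality, from which their minimax adaptivity results in
Frobenius norm follow. Its proof starts from a dual problem, introduces two
auxiliary norms and establishes H\"older and decomposability inequalities for
them. It then constructs a subgradient of each penalty term at a comparison
matrix and appeals to monotonicity of the subdifferential. The bound in
expectation takes a further absorption step and an integration of the tail of
$\max_{jk}|\S_{jk}-\true_{jk}|$.

The monotonicity argument goes back to \citet{KLT11}. It has been developed
for general weakly decomposable norms by \citet{vdG14}; see also \citet{OH16}
for denoising bounds in terms of the subdifferential. Applying such results
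here would move the work into the general theorem and the verification of its
hypotheses. Closer in spirit to our approach are \citet{YB17} and
\citet{Bien19}, who study estimators based on a different penalty, the latent
overlapping group lasso. In particular, \citet{Bien19} first bounds the
estimated bandwidth and then deduces a bound on the error. The Frobenius
bounds in these two papers require $\true$ to be exactly banded. For a
general $\true$ the estimator need not vanish outside the comparison band,
and this is the difficulty that an oracle inequality must address.

\subsection{The two perturbations}

We prove the theorem of BBX from the definition of the estimator, and we use
no result from the papers above. The argument has three parts.\\

\noindent 1. Inside a band of width $K$, only $K$ terms of the penalty are
involved. Moving the estimator toward $\S$ shows that it is already close to
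$\S$ there.\\

\noindent 2. Outside the band, scaling the estimator down lowers the penalty
at least as fast as it lowers the $\ell_1$ norm. It follows that the squared
error there is at most that of the zero matrix, plus the squared amounts by
which the noise entries exceed the tuning parameter.\\

\noindent 3. Both statements hold for every realization of the data, and the
noise enters them only through sums over entries. We can therefore take
expectations one entry at a time.\\

The second step is the main point, since it makes an explicit treatment of
the comparison matrix unnecessary. The first is an instance of the familiar
fact that the proximal map of a Lipschitz function moves a point by at most
the Lipschitz constant. Section \ref{sec:definition} recalls the estimator,
Section \ref{sec:theory} states the results, and the appendices contain the
complete proofs.

\section{The estimator}
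\label{sec:definition}

For a $p\times p$ matrix $A$ and a set $g$ of index pairs, let $A_g$ be the
matrix that equals $A$ on $g$ and is zero elsewhere. We write
$\langle A,B\rangle=\sum_{jk}A_{jk}B_{jk}$, $\|A\|_F^2=\langle A,A\rangle$,
$\|A\|_1=\sum_{jk}|A_{jk}|$ and $y_+=\max(y,0)$. The bandwidth $K(B)$ of a
matrix $B$ is the least $K\ge0$ such that $B_{jk}=0$ whenever $|j-k|>K$.

Following BBX, we number the subdiagonals from the corners inward:
$s_m=\{jk:|j-k|=p-m\}$ for $1\le m\le p-1$, so that $|s_m|=2m$. Given weights
$w_{\ell m}\ge0$ and $\lambda\ge0$, the \emph{convex banding} estimator is
the unique minimizer
\begin{equation}\label{eq:primal}
\hatP=\arg\min_{\Sigma\in\real^{p\times p}}
\Big\{\tfrac12\|\Sigma-\S\|_F^2+\lambda P(\Sigma)\Big\},
\end{equation}
where
\[
P(\Sigma)=\sum_{\ell=1}^{p-1}f_\ell(\Sigma),\qquad
f_\ell(\Sigma)=\Big(\sum_{m=1}^{\ell}w_{\ell m}^2
\|\Sigma_{s_m}\|_F^2\Big)^{1/2}.
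\]
Each $f_\ell$ is a seminorm that depends only on the entries in
$s_1\cup\cdots\cup s_\ell$ and is nondecreasing in their absolute values.

\subsection{The weights}

The theorem of BBX concerns the group lasso weights and the general
hierarchical weights, given respectively by
\begin{equation}\label{eq:weights}
w_{\ell m}=\sqrt{2\ell}\,1_{\{m=\ell\}}
\qquad\text{and}\qquad
w_{\ell m}=\frac{\sqrt{2\ell}}{\ell-m+1},
\qquad 1\le m\le\ell\le p-1.
\end{equation}
In both cases $w_{\ell\ell}=\sqrt{2\ell}$ and
$\sum_{\ell=m}^{p-1}w_{\ell m}^2\le2p\sum_{r\ge1}r^{-2}\le4p$. Hence, for
every matrix $A$,
\begin{align}
f_\ell(A)&\ge\sqrt{2\ell}\,\|A_{s_\ell}\|_F\ge\|A_{s_\ell}\|_1,
\label{eq:lower}\\
\sum_{\ell=1}^{p-1}f_\ell(A)^2
&=\sum_{m=1}^{p-1}\Big(\sum_{\ell=m}^{p-1}w_{\ell m}^2\Big)
\|A_{s_m}\|_F^2\le4p\|A\|_F^2.\label{eq:upper}
\end{align}
We use nothing else about the weights.

\section{Statistical properties of the estimator}
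\label{sec:theory}

The probabilistic statements rest on two assumptions.\\

\noindent{\it Assumption 1.} There are constants $C,M>0$ such that
$\max_{jk}|\true_{jk}|\le M$ and $\E\exp(tX_j)\le\exp(C\true_{jj}t^2)$ for
every coordinate $X_j$ of $\mathbf X$ and every $t\in\real$.\\

\noindent{\it Assumption 2.} There is a constant $\gamma>0$ such that
$\log p\le\gamma n$.\\

\noindent Write $Z=\S-\true$ for the noise and, for $x>0$, let
\[
\mathcal A_x=\Big\{\max_{jk}|Z_{jk}|\le x\sqrt{\log p/n}\Big\}.
\]
Put $b=8CM$, $\kappa=1/(2\sqrt\gamma)$ and $x_0=b(\kappa+3/\kappa)$.

\begin{lem}\label{lem:noise}
Let Assumptions 1 and 2 hold, and let $\lambda=x\sqrt{\log p/n}$ with
$x\ge x_0$. Then $\P(\mathcal A_x)\ge1-2/p$ and, for all $j,k$,
\[
\E Z_{jk}^2\le\frac{11b^2}{n},\qquad
\E(|Z_{jk}|-\lambda)_+^2\le\frac{12\gamma b^2}{np^3}.
\]
\end{lem}
\begin{proof}
See Appendix \ref{app:noise}.
\end{proof}

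\begin{rem}
\textnormal{These are the assumptions of BBX, without their condition
$\log p\ge\gamma_0\log n$. They print the sub-Gaussian condition for $t\ge0$
only, but their proof uses it for both signs, and this reading is forced.
Indeed, a centered variable with finite variance that is bounded above
satisfies the one-sided condition and may have an infinite fourth moment. As
the diagonal is unpenalized, $\hatP_{jj}=\S_{jj}$, and the risk is then
infinite for $n\ge2$.}
\end{rem}

\subsection{Error inside and outside a band}

For $0\le K\le p-1$, split the index pairs into the band and the corners,
\[
N=\{jk:|j-k|\le K\},\qquad G=\{jk:|j-k|>K\}.
\]
The next result is deterministic and requires neither assumption.

\begin{prop}\label{prop:deter}
For either choice of weights in \eqref{eq:weights}, every $\lambda\ge0$ and
every $K$,
\begin{align}
\|(\hatP-\S)_N\|_F&\le2\lambda\sqrt{Kp},\label{eq:band}\\
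\|(\hatP-\true)_G\|_F^2&\le\|\true_G\|_F^2
+\sum_{jk\in G}(|Z_{jk}|-\lambda)_+^2.\label{eq:corner}
\end{align}
\end{prop}
\begin{proof}
See Appendix \ref{app:deter}.
\end{proof}

\noindent The last sum in \eqref{eq:corner} is the loss of soft thresholding
applied to pure noise, familiar from \citet{DJ94}. It vanishes on
$\mathcal A_x$ when $\lambda\ge x\sqrt{\log p/n}$. If in addition $\true$ has
bandwidth $K$, then \eqref{eq:corner} gives $\hatP_G=0$, so the estimator
does not overestimate the bandwidth. For these weights, this recovers
Theorem 3 of BBX.

\subsection{The oracle inequality in Frobenius norm}

\begin{theorem}\label{thm:oracle}
Take either choice of weights in \eqref{eq:weights}, and let
$\lambda=x\sqrt{\log p/n}$.

\noindent (i) For every $x>0$, on the set $\mathcal A_x$,
\[
\|\hatP-\true\|_F^2\le\inf_{B\in\real^{p\times p}}
\Big\{\|\true-B\|_F^2+13x^2\frac{K(B)p\log p}{n}\Big\}
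+x^2\frac{p\log p}{n}.
\]
(ii) If Assumptions 1 and 2 hold and $x\ge x_0$, then
\[
\E\|\hatP-\true\|_F^2\le\inf_{B\in\real^{p\times p}}
\Big\{\|\true-B\|_F^2+c\,\frac{K(B)p\log p}{n}\Big\}+c\,\frac pn,
\]
where $c$ depends only on $x$, $C$, $M$ and $\gamma$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:oracle}.
\end{proof}

\noindent This contains Theorem 6 of BBX, which has $16$ in place of $13$ in
(i) and an unspecified constant in front of $\|\true-B\|_F^2$ in (ii). Their
adaptive rates follow at once. Below, $\lesssim$ hides constants that do not
depend on $n$, $p$ or $K$.

\begin{cor}
Suppose the conditions of Theorem \ref{thm:oracle}(ii) hold.

\noindent (a) If $K\ge1$ and $\|\true-B\|_F^2\lesssim Kp\log p/n$ for some
$B$ with $K(B)\le K$, then $\E\|\hatP-\true\|_F^2\lesssim Kp\log p/n$.

\noindent (b) If $|\true_{jk}|\le M_1|j-k|^{-\alpha-1}$ for all $j\ne k$,
with constants $\alpha,M_1>0$, then
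$\E\|\hatP-\true\|_F^2\lesssim p(\log p/n)^{(2\alpha+1)/(2\alpha+2)}$.
\end{cor}
\begin{proof}
Part (a) is immediate. For (b), take
$K=\lceil(n/\log p)^{1/(2\alpha+2)}\rceil$ and let $B$ be $\true$ with the
entries $|j-k|>K$ set to zero. Then
$\|\true-B\|_F^2\le2M_1^2pK^{-2\alpha-1}\lesssim Kp\log p/n$, so (a) applies.
Finally, $K\lesssim(n/\log p)^{1/(2\alpha+2)}$ by Assumption 2.
\end{proof}

\section{Conclusion}

The oracle inequality for convex banding reflects two properties of the
penalty, each exposed by one perturbation. Inequality \eqref{eq:upper} keeps
the estimator near $\S$ inside any band, and inequality \eqref{eq:lower}
keeps it from fitting noise outside. The theorem therefore holds for any
weights that satisfy these two inequalities. The minimax lower bounds and the
operator norm results of BBX are separate statements, which we have not
revisited.

\appendix

\section{Proof of the deterministic bounds}
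\label{app:deter}

\begin{proof}[Proof of Proposition \ref{prop:deter}]
Let $R=\S-\hatP$ and $L=p-1-K$, so that $G=s_1\cup\cdots\cup s_L$. The terms
$f_1,\ldots,f_L$ depend only on the entries in $G$, and there are $K$ other
terms. For any matrix $H$ and $0<t<1$, the objective in \eqref{eq:primal} is
no smaller at $\hatP+tH$ than at $\hatP$. Expanding the square and dividing
by $t$, we get
\begin{equation}\label{eq:move}
\langle R,H\rangle\le
\lambda\,\frac{P(\hatP+tH)-P(\hatP)}{t}+\frac t2\|H\|_F^2.
\end{equation}

\noindent{\it Inside the band.} Take $H=R_N$. This move leaves
$f_1,\ldots,f_L$ unchanged. By the triangle inequality, Cauchy--Schwarz and
\eqref{eq:upper},
\[
\frac{P(\hatP+tH)-P(\hatP)}{t}\le\sum_{\ell>L}f_\ell(H)
\le2\sqrt{Kp}\,\|H\|_F.
\]
Letting $t\downarrow0$ in \eqref{eq:move} gives
$\|R_N\|_F^2\le2\lambda\sqrt{Kp}\,\|R_N\|_F$, which proves
\eqref{eq:band}.\\

\noindent{\it Outside the band.} Take $H=-\hatP_G$. This move multiplies
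$f_1,\ldots,f_L$ by $1-t$ and increases none of the other terms. By
\eqref{eq:lower},
\[
\frac{P(\hatP+tH)-P(\hatP)}{t}\le-\sum_{\ell\le L}f_\ell(\hatP)
\le-\|\hatP_G\|_1.
\]
Letting $t\downarrow0$ in \eqref{eq:move} gives
$\langle R,\hatP_G\rangle\ge\lambda\|\hatP_G\|_1$. Since $\hatP-\true=Z-R$,
\begin{align*}
\|(\hatP-\true)_G\|_F^2-\|\true_G\|_F^2
&=2\langle Z-R,\hatP_G\rangle-\|\hatP_G\|_F^2\\
&\le\sum_{jk\in G}\Big\{2(|Z_{jk}|-\lambda)_+|\hatP_{jk}|
-\hatP_{jk}^2\Big\}
\le\sum_{jk\in G}(|Z_{jk}|-\lambda)_+^2,
\end{align*}
where the last step uses $2uv-v^2\le u^2$. This proves \eqref{eq:corner}.
\end{proof}

\section{Proof of the oracle inequality}
\label{app:oracle}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Fix $B$ and let $K=K(B)$. Since $B_G=0$, we have
$\|\true_G\|_F\le\|\true-B\|_F$. Adding the squared errors on $G$ and on $N$,
Proposition \ref{prop:deter} gives
\begin{equation}\label{eq:all}
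\|\hatP-\true\|_F^2\le\|\true-B\|_F^2
+\big(\|Z_N\|_F+2\lambda\sqrt{Kp}\big)^2
+\sum_{jk\in G}(|Z_{jk}|-\lambda)_+^2.
\end{equation}
Note that $|N|\le(2K+1)p$ and $|G|\le p^2$.

On $\mathcal A_x$ the last sum is zero. Because $K\le K^2$, the middle term
is at most
\[
\lambda^2p\big(\sqrt{2K+1}+2\sqrt K\big)^2
=\lambda^2p\big(6K+1+4\sqrt{2K^2+K}\big)\le\lambda^2p\,(13K+1).
\]
This proves (i). For (ii), bound the middle term by
$2\|Z_N\|_F^2+8\lambda^2Kp$ and take expectations in \eqref{eq:all}. By Lemma
\ref{lem:noise},
\[
\E\|\hatP-\true\|_F^2\le\|\true-B\|_F^2+22b^2\frac{(2K+1)p}{n}
+8x^2\frac{Kp\log p}{n}+\frac{12\gamma b^2}{np}.
\]
Since $\log p\ge\log2$, this proves (ii).
\end{proof}

\section{Bounds on one entry of the sample covariance matrix}
\label{app:noise}

The calculation below is the textbook one for products of sub-Gaussian
variables \citep[see, for instance,][Chapter 2]{W19}. We include it to keep
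the paper self-contained.

\begin{proof}[Proof of Lemma \ref{lem:noise}]
By Assumption 1 and independence, each of the variables $\xi=X_j$ and
$\xi=\sqrt n\bar X_j$ satisfies $\E e^{t\xi}\le e^{bt^2/8}$ for all real $t$.
If $g$ is an independent standard normal variable, then
\[
\E e^{\xi^2/b}=\E e^{\sqrt{2/b}\,g\xi}\le\E e^{g^2/4}=\sqrt2.
\]
For any two such variables, $|\xi\xi'|\le(\xi^2+\xi'^2)/2$ and
Cauchy--Schwarz give $\E e^{|\xi\xi'|/b}\le\sqrt2$.

Now write $Z_{jk}/b=U-V$, where $U$ is the average of $n$ independent copies
of $Y-\E Y$ with $Y=X_jX_k/b$, and $V=\bar X_j\bar X_k/b$. We have just shown
that $\E e^{|Y|}\le\sqrt2$ and $\E e^{n|V|}\le\sqrt2$. For $|s|\le1$, the
exponential series gives
\[
\E e^{sY}\le1+s\E Y+s^2(\E e^{|Y|}-1)\le e^{s\E Y+s^2/2}.
\]
Hence $\E e^{tU}\le e^{t^2/(2n)}$ for $|t|\le n$. By Cauchy--Schwarz, for
$0<t\le n/2$,
\begin{equation}\label{eq:mgf}
\E e^{t|Z_{jk}|/b}\le\big(\E e^{2t|U|}\;\E e^{2t|V|}\big)^{1/2}
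\le\big(2e^{2t^2/n}\cdot\sqrt2\big)^{1/2}\le2e^{t^2/n}.
\end{equation}
Since $y_+^2\le e^y$ for all real $y$, it follows that for $a\ge0$,
\[
\E(|Z_{jk}|-a)_+^2\le\frac{2b^2}{t^2}\,e^{t^2/n-ta/b}.
\]
Taking $a=0$ and $t=\sqrt n/2$ gives
$\E Z_{jk}^2\le8e^{1/4}b^2/n\le11b^2/n$.

Next take $a=\lambda$ and $t=\kappa\sqrt{n\log p}$, which is at most $n/2$ by
Assumption 2. As $x\ge x_0$, the exponent is
$(\kappa^2-\kappa x/b)\log p\le-3\log p$, so
\[
\E(|Z_{jk}|-\lambda)_+^2\le\frac{8\gamma b^2}{np^3\log p}
\le\frac{12\gamma b^2}{np^3}.
\]
With the same $t$, Markov's inequality and \eqref{eq:mgf} give
$\P(|Z_{jk}|>\lambda)\le2p^{-3}$. A union bound over the $p^2$ entries yields
$\P(\mathcal A_x)\ge1-2/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bickel and Levina(2008)]{BL08}
P.~J. Bickel and E.~Levina.
Regularized estimation of large covariance matrices.
\emph{Ann. Statist.}, 36:199--227, 2008.

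\bibitem[Bien(2019)]{Bien19}
J.~Bien.
Graph-guided banding of the covariance matrix.
\emph{J. Amer. Statist. Assoc.}, 114:782--792, 2019. arXiv:1606.00451.

\bibitem[Bien et~al.(2016)]{BBX16}
J.~Bien, F.~Bunea, and L.~Xiao.
Convex banding of the covariance matrix.
\emph{J. Amer. Statist. Assoc.}, 111:834--845, 2016. arXiv:1405.6210.

\bibitem[Cai and Yuan(2012)]{CY12}
T.~T. Cai and M.~Yuan.
Adaptive covariance matrix estimation through block thresholding.
\emph{Ann. Statist.}, 40:2014--2042, 2012.

\bibitem[Cai et~al.(2010)]{CZZ10}
T.~T. Cai, C.-H. Zhang, and H.~H. Zhou.
Optimal rates of convergence for covariance matrix estimation.
\emph{Ann. Statist.}, 38:2118--2144, 2010.

\bibitem[Donoho and Johnstone(1994)]{DJ94}
D.~L. Donoho and I.~M. Johnstone.
Ideal spatial adaptation by wavelet shrinkage.
\emph{Biometrika}, 81:425--455, 1994.

\bibitem[Koltchinskii et~al.(2011)]{KLT11}
V.~Koltchinskii, K.~Lounici, and A.~B. Tsybakov.
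Nuclear-norm penalization and optimal rates for noisy low-rank matrix
completion.
\emph{Ann. Statist.}, 39:2302--2329, 2011.

\bibitem[Oymak and Hassibi(2016)]{OH16}
S.~Oymak and B.~Hassibi.
Sharp MSE bounds for proximal denoising.
\emph{Found. Comput. Math.}, 16:965--1029, 2016. arXiv:1305.2714.

\bibitem[van de Geer(2014)]{vdG14}
S.~van de Geer.
Weakly decomposable regularization penalties and structured sparsity.
\emph{Scand. J. Stat.}, 41:72--86, 2014. arXiv:1204.4813.

\bibitem[Wainwright(2019)]{W19}
M.~J. Wainwright.
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
Cambridge University Press, 2019.

\bibitem[Yan and Bien(2017)]{YB17}
X.~Yan and J.~Bien.
Hierarchical sparse modeling: a choice of two group lasso formulations.
\emph{Statist. Sci.}, 32:531--560, 2017. arXiv:1512.01631.

\end{thebibliography}

\end{document}
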